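\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pyr}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nm{\lVert}{\rVert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
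\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Disc stackings of every order\\ and their equivariant Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlotto, Schulz and Wiygul obtained embedded free boundary minimal surfaces in the unit ball by stacking $N$ discs and joining consecutive ones through $m$ ribbons, provided $m$ is large in terms of $N$. We prove by a variational method that such surfaces exist for all $N\geq2$ and $m\geq2$, and that their equivariant index and nullity add up to exactly $\floor{N/2}$. As $m\to\infty$ our surfaces converge to the equatorial disc with multiplicity $N$. As $N\to\infty$ through odd values they desingularize $m$ discs meeting at equal angles along a diameter.
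\end{abstract}

\section{Introduction}

The purpose of this article is to prove the following theorem, in which $\abs{\Sigma}$ denotes the area of $\Sigma$.

\begin{theorem}\label{thm:main}
For all integers $N\geq2$ and $m\geq2$ there is a properly embedded free boundary minimal surface $\Sigma_{N,m}\subset\B^3$ which meets the vertical axis in exactly $N$ points, has genus $\gamma$ and $\beta$ boundary components, and is invariant under the group $\G$ of order $4m$, where
\[
(\gamma,\beta,\G)=
\begin{cases}
\bigl(\tfrac12(m-1)(N-2),\ m,\ \text{the prismatic group }\mathbb{P}_m\bigr)&\text{for even $N$,}\\[.5ex]
\bigl(\tfrac12(m-1)(N-1),\ 1,\ \text{the antiprismatic group }\mathbb{A}_m\bigr)&\text{for odd $N$.}
\end{cases}
\]
Unless $N=m=2$, it has no other symmetries. These surfaces have the following properties.
\begin{enumerate}
\item\label{main:area} $\abs{\Sigma_{N,m}}<\pi\min\{N,m\}$ and $\abs{\Sigma_{N,m}}<\abs{\Sigma_{N+2,m}}$.
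\item\label{main:index} The equivariant index and nullity satisfy
\[
\ind_\G(\Sigma_{N,m})+\nul_\G(\Sigma_{N,m})=\floor{N/2},\qquad
\ind_\G(\Sigma_{N,m})\geq\floor{N/4}+1.
\]
If $N\leq5$, or if $m$ is large in terms of $N$, then $\ind_\G(\Sigma_{N,m})=\floor{N/2}$ and $\nul_\G(\Sigma_{N,m})=0$.
\item\label{main:m} For fixed $N$ and $m\to\infty$, the varifold limit of $\Sigma_{N,m}$ is the horizontal disc with multiplicity $N$, and the convergence is smooth on compact subsets of the open ball.
\item\label{main:N} For fixed $m$ and $N\to\infty$ we have $\abs{\Sigma_{N,m}}\to m\pi$. Along odd $N$, the varifold limit is the union of $m$ discs meeting at equal angles along the vertical diameter.
\end{enumerate}
\end{theorem}

This improves the main theorem of Carlotto, Schulz and Wiygul \cite{CSW}. They obtain surfaces with this topology and symmetry group, and with property \ref{main:m}, for $m>m_0(N)$ with an unspecified threshold $m_0(N)$. They also show that $\ind_\G\geq\floor{N/2}$ and that $\ind_\G+\nul_\G$ is at most $2N-1$ or $2N-2$, according as $N$ is even or odd. Theorem \ref{thm:main} removes the threshold from the existence statement and replaces the upper bound by the exact value.

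Existence, topology and symmetries are the content of Propositions \ref{pro:max}, \ref{pro:embedded} and \ref{pro:symmetry}. Items \ref{main:area}, \ref{main:m} and \ref{main:N} are proved in Section \ref{sec:limits}, and item \ref{main:index} in Section \ref{sec:index}. Since no threshold is left, the non-uniqueness phenomenon found in \cite[Corollary 1.2]{CSW} takes an explicit form.

\begin{corollary}
For every $\gamma\geq1$, the number of congruence classes of embedded free boundary minimal surfaces in $\B^3$ with genus $\gamma$ and connected boundary is at least the number of divisors of $\gamma$.
\end{corollary}

\begin{proof}
For each divisor $d$ take $m=1+d$ and $N=1+2\gamma/d$. The symmetry groups of the resulting surfaces have different orders.
\end{proof}

Outside the range of \cite{CSW}, several special cases were known. For $N=2$ and $N=3$ the gluing constructions \cite{FPZ,KW} have min-max counterparts \cite{FranzSchulz,CFS} which do not need $m$ to be large. The case $(N,m)=(4,2)$ corresponds to the genus one critical catenoid of Franz, Ketover and Schulz \cite{FKS}. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} realized every orientable topological type by a surface of area less than $2\pi$; when $N=2$, or when $m=2$ and $N$ is even, our surfaces are of the kind studied there. As for item \ref{main:N}, desingularizations of discs through a common diameter were announced by Kapouleas and Li \cite{KL}, by gluing methods and for high genus, and their expected properties are discussed in \cite{KM}. We do not know of a published construction. Theorem \ref{thm:main} shows that stackings and desingularizations are the two ends of one family.

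We first minimize the Dirichlet energy among equivariant maps in a fixed conformal class, and then maximize over the $\floor{N/2}$ conformal moduli. This is a dual form of the Steklov eigenvalue optimization of Fraser and Schoen \cite{FraserSchoen}, in the equivariant version of \cite{KKMS}. As in work of Petrides \cite{Petrides}, the difficulty is a strict inequality which prevents the conformal class from degenerating. Our proof of it follows the scheme by contradiction introduced in \cite{KKMS} and developed in \cite{KPS}. Two features are particular to the present setting. First, on a fundamental domain all constraints are linear in the \emph{squares} of the three components, and the energy is convex in these squares by a classical inequality (see \cite{BBL}). Hence one can work with maps into $\R^3$ throughout. Second, the conjugate of a fundamental piece turns out to be a graph over a convex domain, so that embeddedness follows from the argument of Krust (see \cite{Karcher}).

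The upper bound on the index rests on the comparison between area and energy \cite{EM,Lima}. Its equivariant form is due to Karpukhin and Schulz \cite{KS} and to Tran \cite{Tran}, and we use it as in \cite[Theorem 3.1]{KST}. Those three papers determine even the absolute index and nullity when $N=2$ and $m\geq3$, and when $(N,m)$ is $(3,2)$ or $(4,2)$. The matching lower bound on $\ind_\G+\nul_\G$ comes from the maximization.

\begin{remark}[What is not proved]
We do not show that $\nul_\G(\Sigma_{N,m})=0$ when $N\geq6$ and $m$ is small. For even $N\to\infty$ we only show that each subsequential limit consists of $2m$ vertical half-discs, without determining their angles. We prove no uniqueness statement, and so we do not claim that our surfaces coincide with those of \cite{CSW} for large $m$; see however Remark \ref{rem:glued}.
\end{remark}

\section{Construction of the stackings}\label{sec:construction}

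\paragraph{Notation for symmetries.}
Fix $m\geq2$ and the parity of $N$. Set $\alpha=\pi/m$, $e_\theta=(\cos\theta,\sin\theta,0)$ and $e_z=(0,0,1)$. Let $P_0,P_1$ be the vertical planes through the origin containing $e_0,e_\alpha$, with normals $n_0=(0,1,0)$ and $n_1=(\sin\alpha,-\cos\alpha,0)$. The reflections $\mathsf R_0,\mathsf R_1$ through these planes generate the pyramidal group $\pyr_m$ of order $2m$. Each of its orbits meets the wedge
\[
W=\{v\in\R^3: v\cdot n_0\geq0,\ v\cdot n_1\geq0\}
\]
exactly once. In the even case let $F=\{z=0\}$ and let $\mathsf T$ be the reflection through $F$. In the odd case let $F=\R e_{\alpha/2}$ and let $\mathsf T$ be the half-turn about $F$. Then $\mathsf TW=W$, and $\G=\sk{\mathsf R_0,\mathsf R_1,\mathsf T}$ is the group of Theorem \ref{thm:main}. It fixes no nonzero vector.

\paragraph{Configurations and their conformal models.}
Let $\Omega=\{\zeta\in\C:\abs\zeta\leq1,\ \re\zeta\geq0,\ \im\zeta\geq0\}$. Its boundary consists of $I=[0,1]$, $J=i[0,1]$ and a circular arc $\Gamma$. The outward conormal is always denoted by $\eta$. A \emph{configuration} $a$ consists of $k\geq0$ points $0<a_1<\dots<a_k<1$. We label the $k+1$ intervals into which they divide $I$ alternately by $P_0$ and $P_1$, and define
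\begin{align*}
\cV_a&=\{\psi\in H^1(\Omega,\R^3):\ \psi\in P_i\text{ on the intervals labelled }P_i,\ \ \psi\in F\text{ on }J\},\\
\cA_a&=\{\psi\in\cV_a:\ \abs\psi=1\text{ on }\Gamma\},\qquad
\cD(\psi)=\int_\Omega\abs{\nabla\psi}^2,\qquad E(a)=\inf_{\cA_a}\cD.
\end{align*}
The reflection through the plane bisecting $W$ preserves $F$ and exchanges the two possible labellings, so $E(a)$ is the same for both. Unless stated otherwise, the last interval is labelled $P_0$. The map
\begin{equation}\label{eq:iota}
\iota(\zeta)=(\im\zeta)\,e_{\alpha/2}+(\re\zeta)\,e_z
\end{equation}
lies in every $\cA_a$, and hence $E(a)\leq\cD(\iota)=\pi/2$.

We extend each $\psi\in\cV_a$ by $\psi(-\bar\zeta)=\mathsf T\psi(\zeta)$ to the closed upper half-disc $\hO$, whose semicircle we call $\hG$. The \emph{vertices} are the points $\pm a_j$, together with $0$ in the odd case. Their number is $N=2k$ or $N=2k+1$. They divide the diameter into $N+1$ open \emph{sides}, which are mapped alternately to $P_0$ and $P_1$ and are labelled accordingly. The $N-1$ sides joining two vertices are called \emph{inner}. We call $a$ \emph{nontrivial} if $N\geq1$.

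For nontrivial $a$, let $M_a$ be obtained from $\pyr_m\times\hO$ by identifying $(\mathsf g,\zeta)$ with $(\mathsf g\mathsf R_i,\zeta)$ whenever $\zeta$ lies in the closure of a side labelled $P_i$. This is a connected compact bordered Riemann surface. It covers the disc $m$ times and is totally ramified over each vertex $v$, where $(\zeta-v)^{1/m}$ is a local coordinate. Thus $\chi(M_a)=m-N(m-1)$. Its boundary components correspond to the cosets of the subgroup of $\pyr_m$ generated by the reflections of the two outer sides. So there are $m$ of them if $N$ is even, and there is one if $N$ is odd. Therefore $M_a$ has the topology stated in Theorem \ref{thm:main}. The group $\G$ acts on $M_a$ by conformal and anticonformal maps with fundamental domain $\Omega$. The rule $\psi(\mathsf g,\zeta)=\mathsf g\psi(\zeta)$ identifies $\cV_a$ with the space of $\G$-equivariant $H^1$ maps $M_a\to\R^3$.

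\paragraph{Minimizing in a fixed conformal class.}
Each condition defining $\cV_a$ says either that the third component vanishes, or that the first two lie on a line $\R(\cos\theta,\sin\theta)$ with $0\leq\theta\leq\pi/2$. This has the following consequence.
\begin{equation}\label{eq:lattice}
\parbox{0.85\textwidth}{If $f\colon\R^2\to\R$ is Lipschitz and positively homogeneous of degree one, and $\psi,\tilde\psi\in\cV_a$, then the map with components $f(\psi_c,\tilde\psi_c)$, $c=1,2,3$, belongs to $\cV_a$.}
\end{equation}
Let $\cM_a$ be the set of minimizers of $\cD$ in $\cA_a$ whose three components are nonnegative on $\Omega$. We write its elements as $\varphi=(x,y,z)=(w,z)$. For any map $\psi$ we set $g_\psi=\sum_c d\psi_c\otimes d\psi_c$.

\begin{lemma}[Minimizers]\label{lem:min}
Let $a$ be nontrivial, with either labelling.
\begin{enumerate}
\item\label{min:exist} Minimizing sequences in $\cA_a$ subconverge strongly in $H^1$, and $\cM_a$ is nonempty and compact. Each $\varphi\in\cM_a$ is smooth and harmonic on $M_a$, with $\abs\varphi<1$ in the interior, and
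\begin{equation}\label{eq:bc}
\partial_\eta\varphi=\rho\varphi\ \text{ on $\hG$, with }\rho>0;\qquad
\partial_\eta\varphi\in\R n_i\ \text{ on the sides labelled }P_i.
\end{equation}
Each component either vanishes identically or is positive on $\Omega\setminus(I\cup J)$.
\item\label{min:convex} The set $\{g_\varphi:\varphi\in\cM_a\}$ is convex, and so is the subset given by the maps with $x\equiv0$.
\item If no component of $\varphi\in\cM_a$ vanishes identically, then for all $V\in\cV_a$
\begin{equation}\label{eq:picone}
S(V)\vcentcolon=\int_\Omega\abs{\nabla V}^2-\int_\Gamma\rho\abs V^2\ \geq\ \sum_{c=1}^3\int_\Omega\abs{\nabla V_c-V_c\nabla\log\varphi_c}^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Minimizing sequences are bounded in $H^1$, and $\cA_a$ is weakly closed because the trace operator is compact. Weak limits are minimizers, and convergence of the energies makes the convergence strong. By \eqref{eq:lattice} we may replace each component by its absolute value.

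Averaging test fields over $\G$ shows that a minimizer is a weakly harmonic map $M_a\to\B^3$ with free boundary on $\Sp^2$. Such maps are smooth up to the boundary \cite{LP,Scheven}. The map is not constant, since $\G$ fixes no unit vector. The maximum principle and Hopf's lemma for $\abs\varphi^2$ give $\abs\varphi<1$ inside and $\rho>0$. The condition on the sides follows from equivariance. The last claim follows from the strong maximum principle and, on $\Gamma$, from Hopf's lemma and \eqref{eq:bc}.

(ii) Given $\varphi,\tilde\varphi\in\cM_a$ and $0\leq s\leq1$, let $\psi_c=((1-s)\varphi_c^2+s\tilde\varphi_c^2)^{1/2}$. Then $\psi\in\cA_a$ by \eqref{eq:lattice}, and $g_\psi\leq(1-s)g_\varphi+sg_{\tilde\varphi}$ almost everywhere by the Cauchy--Schwarz inequality. Integrating the traces shows that $\psi\in\cM_a$ and that equality holds.

(iii) By \eqref{eq:bc} and equivariance, $S(\varphi,Z)=0$ for all $Z\in\cV_a$. By \eqref{eq:lattice} we may take $Z_c=r_c\abs{V_c}$, where $r_c=\abs{V_c}/(\varphi_c+\varepsilon\abs{V_c})$ and $\varepsilon>0$. With $b_c=1-\varepsilon r_c/2\in[\frac12,1]$ one computes
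\[
\nabla\varphi_c\cdot\nabla Z_c=b_c^2\abs{\nabla V_c}^2-\bigl|b_c\nabla\abs{V_c}-r_c\nabla\varphi_c\bigr|^2 .
\]
Hence $\cD(V)-\int_\Gamma\rho\,\varphi\cdot Z\geq\sum_c\int_\Omega\bigl|b_c\nabla\abs{V_c}-r_c\nabla\varphi_c\bigr|^2$. As $\varepsilon\downarrow0$ we have $\varphi\cdot Z\uparrow\abs V^2$ almost everywhere on $\Gamma$, and Fatou's lemma gives the Picone inequality \eqref{eq:picone}.
\end{proof}

We call $\varphi$ \emph{conformal} if $\varphi_\zeta\cdot\varphi_\zeta\equiv0$; for the moment branch points are allowed.

\begin{lemma}[Conformal minimizers]\label{lem:conf}
Let $a$ be nontrivial and let $\varphi\in\cM_a$ be conformal.
\begin{enumerate}
\item\label{conf:hor} $e\cdot\varphi\not\equiv0$ for every horizontal $e\neq0$.
\item\label{conf:wedge} $\varphi$ maps $\hO\setminus[-1,1]$ into the interior of $W$. On a side labelled $P_i$, the vector $\partial_\eta\varphi$ is a negative multiple of $n_i$. The only points of $\hO$ mapped to the vertical axis are the vertices.
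\item If $N\geq2$, then $z\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $e\cdot\varphi$ vanishes on $\hO$ by analyticity. Both labels occur on the diameter, so we can choose a side with $e\cdot n_i\neq0$. There $\partial_\eta\varphi=0$ by \eqref{eq:bc}, and so $d\varphi=0$ by conformality. Then $\varphi$ is constant, which is false.

(ii) On $\Omega$ we have $n_0\cdot\varphi=y\geq0$. Reflecting $\varphi$ through the plane bisecting $W$ and taking absolute values of the components gives a minimizer for the other labelling. Hence $\abs{n_1\cdot\varphi}$ is harmonic inside $\Omega$, and $n_1\cdot\varphi$ does not change sign. The function $x\geq0$ is nonzero by (i) and even across the last side, so it is positive on that side. There $n_1\cdot\varphi=x\sin\alpha>0$. Thus $\varphi(\Omega)\subset W$, and so $\varphi(\hO)\subset W$.

The first two claims now follow from (i), the strong maximum principle and Hopf's lemma, applied to $n_0\cdot\varphi$ and $n_1\cdot\varphi$. For the third, $e_{i\alpha}\cdot\varphi$ is nonnegative on $\hO$ and even across the sides labelled $P_i$. So it is positive on them and, by Hopf's lemma and \eqref{eq:bc}, at their endpoints on $\hG$.

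(iii) On an inner side labelled $P_i$, the function $e_{i\alpha}\cdot\varphi$ vanishes at both ends and so has a critical point. If $z\equiv0$, the tangential derivative of $\varphi$ vanishes there. By conformality so does $\partial_\eta\varphi$, contrary to (ii).
\end{proof}

\paragraph{Maximizing over conformal classes.}
Let $\mathfrak X$ be the space of smooth vector fields on the closed unit disc which are tangent to the circle and invariant under the reflections in both axes. The flow $f_t$ of $\xi\in\mathfrak X$ preserves $\Omega$, $I$, $J$ and $\Gamma$. So $\psi\mapsto\psi\circ f_t^{-1}$ maps $\cA_a$ onto $\cA_{f_t(a)}$, and
\begin{equation}\label{eq:inner}
\cD(\psi\circ f_t^{-1})=\cD(\psi)+t\,\cD'_\xi(\psi)+O(t^2)\cD(\psi),\qquad
\cD'_\xi(\psi)=-8\re\int_\Omega(\psi_\zeta\cdot\psi_\zeta)\,\partial_{\bar\zeta}\xi .
\end{equation}
Note that $\cD'_\xi(\psi)$ is linear in $g_\psi$, and that $E(f_t(a))=E(a)+O(t)$.

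\begin{lemma}[Criterion for conformality]\label{lem:criterion}
Let $a$ be nontrivial, and let $\cN$ be either $\cM_a$ or $\{\varphi\in\cM_a:x\equiv0\}$. Suppose that for every $\xi\in\mathfrak X$ there are $t_l\downarrow0$ and maps $\psi_l\in\cA_{f_{t_l}(a)}$ which satisfy $\cD(\psi_l)\leq E(a)+o(t_l)$ and converge weakly to an element of $\cN$. Then $\cN$ contains a conformal map.
\end{lemma}

\begin{proof}
The maps $\psi_l\circ f_{t_l}$ form a minimizing sequence in $\cA_a$, so they converge strongly to the same limit $\varphi\in\cN$. Their energy is at least $E(a)$, so \eqref{eq:inner} gives $\cD'_\xi(\varphi)\leq0$.

By Lemma \ref{lem:min}, the functionals $\xi\mapsto\cD'_\xi(\varphi)$ with $\varphi\in\cN$ form a convex, weak-$*$ compact subset of the dual of $\mathfrak X$. We have just seen that no $\xi$ is strictly positive on this set. By the Hahn--Banach theorem the set contains zero.

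For the corresponding $\varphi$, extend $q=\varphi_\zeta\cdot\varphi_\zeta\in L^1$ to the disc by reflections. By symmetrization, $\re\int q\,\partial_{\bar\zeta}\xi=0$ for all smooth $\xi$ tangent to the circle. Weyl's lemma shows that $q$ is holomorphic. The fields $\xi=c\bar\zeta^{j+1}-\bar c\zeta^{j+3}$, with $c\in\C$ and $j\geq0$, then show that all its Taylor coefficients vanish.
\end{proof}

\begin{lemma}[Semicontinuity]\label{lem:usc}
Let $a^l$ be configurations of $k$ points converging in $[0,1]^k$. Then $\limsup E(a^l)\leq E(a')$, where $a'$ is the limit if the limit is a configuration, and is otherwise a configuration of fewer than $k$ points.
\end{lemma}

\begin{proof}
Let $Z\subset[0,1]$ be the set of limit points. On each compact interval in $I\setminus Z$ the label is eventually constant. These labels define a labelled configuration $a'$, consisting of the points of $Z\cap(0,1)$ at which the label changes. Let $(w,z)\in\cA_{a'}$ be a bounded minimizer.

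Points have zero capacity. So there are Lipschitz functions $s_0,s_1\colon\Omega\to[0,\pi/2]$, with arbitrarily small supports and $H^1$ norms, such that $s_0=\pi/2$ near $Z\setminus\{1\}$ and $s_1=\pi/2$ near $1$. We take their supports disjoint, with $s_0=0$ on $\Gamma$ and $s_1=0$ on $J$. The map
\[
\Bigl(w\cos(s_0+s_1),\ \sqrt{z^2+\abs w^2\sin^2s_1}\Bigr)
\]
is vertical near $Z$, so it lies in $\cA_{a^l}$ for large $l$. Its energy exceeds $E(a')$ by arbitrarily little.
\end{proof}

Let $E_k$ be the supremum of $E$ over the configurations of $k$ points, for our fixed $m$ and parity.

\begin{proposition}[Existence of maximizers]\label{pro:max}
We have $E_0<E_1<E_2<\cdots$, and each $E_k$ is attained. If a nontrivial configuration $a$ attains $E_k$, then $\cM_a$ contains a conformal map.
\end{proposition}

\begin{proof}
The last claim follows from Lemma \ref{lem:criterion} with $\psi_l\in\cM_{f_{t_l}(a)}$. For the rest we use induction, noting that $E_0$ is attained. By Lemma \ref{lem:usc} it suffices to show that if $a$ attains $E_k$, then $E_{k+1}>E_k$. If $a$ is trivial this holds because $E_0=0$, while minimizers for nontrivial configurations are not constant.

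So let $a$ be nontrivial and assume $E_{k+1}\leq E(a)$. We verify the hypothesis of Lemma \ref{lem:criterion} for $\cN=\{\varphi\in\cM_a:x\equiv0\}$. Its conclusion then contradicts Lemma \ref{lem:conf}\,\ref{conf:hor}.

Use the conformal coordinate $s+i\vartheta=\log\frac{1+\zeta}{1-\zeta}$. In it $\Omega\setminus\{1\}$ is the half-strip $[0,\infty)\times[0,\pi/2]$, with $I$ at the bottom and $\Gamma$ at the top. Fix $\xi\in\mathfrak X$, let $L$ be large and put $t=L^{-2}$. Add the point $s=L$ to the configuration $f_t(a)$, and label the new last interval $P_1$. Let $\varphi_L$ be a minimizer with nonnegative components for the enlarged configuration. By assumption $\cD(\varphi_L)\leq E(a)$. Let $\mathsf e(s)$ be the energy of $\varphi_L$ on $[s,\infty)\times[0,\pi/2]$. Fix $s_0>1$ larger than the $s$-coordinates of the points of $f_t(a)$ for all large $L$. Constants below do not depend on $L$.

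\emph{Step 1: truncation.} Let $s_0<s<L$. On the slice $\{s\}\times[0,\pi/2]$ the map $\varphi_L$ has oscillation at most $C\abs{\mathsf e'(s)}^{1/2}$. It starts in $P_0$ and ends at a point $v\in\Sp^2$. So it stays within $C\abs{\mathsf e'(s)}^{1/2}$ of some $v'\in\Sp^2\cap P_0$. Let $c\colon[0,1]\to\Sp^2$ be a shortest geodesic from $v$ to $v'$. Define $\psi_{L,s}$ to be $\varphi_L$ to the left of $s$, to be $v'$ to the right of $s+1$, and for $0\leq\tau\leq1$ by
\[
\psi_{L,s}(s+\tau,\vartheta)=(1-\tau)\varphi_L(s,\vartheta)+\tau v'+\tfrac{2\vartheta}{\pi}\bigl(c(\tau)-(1-\tau)v-\tau v'\bigr).
\]
Then $\psi_{L,s}\in\cA_{f_t(a)}$, and the energy of the middle piece is at most $C_0\abs{\mathsf e'(s)}=-C_0\mathsf e'(s)$. Hence
\begin{equation}\label{eq:trunc}
E(a)-CL^{-2}\leq E(f_t(a))\leq\cD(\psi_{L,s})\leq E(a)-\mathsf e(s)-C_0\mathsf e'(s).
\end{equation}

\emph{Step 2: choice of the slice.} For large $L$ there is $s_L\in(L/2,L)$ with $-\mathsf e(s_L)-C_0\mathsf e'(s_L)\leq L^{-3}$. Otherwise $\mathsf e+L^{-3}$ would decrease by a factor $\exp(-L/(2C_0))$ over this interval, which is impossible as $0\leq\mathsf e\leq\pi/2$. So $\psi_L=\psi_{L,s_L}$ satisfies $\cD(\psi_L)\leq E(a)+o(t)$, and the maps $\psi_L\circ f_t$ are minimizing in $\cA_a$. Along a sequence $L\to\infty$, the maps $\psi_L$ and $\varphi_L$ have a common weak limit $\varphi\in\cM_a$.

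\emph{Step 3: the limit has $x\equiv0$.} Integrating the differential inequality \eqref{eq:trunc} gives
\[
\mathsf e(s)\leq CL^{-2}+C\exp(-s/C_0)\leq Cs^{-2}\qquad(s_0<s<L).
\]
Let $\bar x_L(s)$ be the mean of the first component of $\varphi_L$ over the slice at $s$. On $[L-1,L+1]\times[0,\pi/2]$ the energy is $O(L^{-2})$. Moreover $n_0\cdot\varphi_L$ vanishes on one half of the bottom edge and $n_1\cdot\varphi_L$ on the other. The Poincar\'e and trace inequalities give $\bar x_L(L)=O(L^{-1})$. For $s\leq s'\leq2s$ we also have
\[
\abs{\bar x_L(s')-\bar x_L(s)}\leq C(s\,\mathsf e(s))^{1/2}\leq Cs^{-1/2}.
\]
Summing over dyadic intervals yields $\abs{\bar x_L(s)}\leq Cs^{-1/2}$ for $s_0<s<L$. Letting $L\to\infty$ and then $s\to\infty$, we find that $x$ vanishes at $\zeta=1$. Near this boundary point of $M_a$, the function $x$ is harmonic and nonnegative, and $\partial_\eta x=\rho x$. By Hopf's lemma $x\equiv0$.
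\end{proof}

From now on $N\geq2$ and $n=\floor{N/2}$. We fix a configuration $a$ attaining $E_n$ and a conformal $\varphi\in\cM_a$, and we define
\[
\Sigma=\Sigma_{N,m}\vcentcolon=\varphi(M_a).
\]
All that follows holds for any such choice. By Lemma \ref{lem:conf}, inequality \eqref{eq:picone} applies to $\varphi$.

\paragraph{Embeddedness.}
For $0<\theta<\alpha$ put $p=e_\theta\cdot\varphi$. By Lemma \ref{lem:conf}, $p>0$ on $\hO$ except at the vertices. On all sides we have $\partial_\eta p<0$ and $\partial_\eta z=0$.

\begin{lemma}\label{lem:slope}
The ratio $z/p$ is strictly increasing along $\hG$ from $-1$ to $1$.
\end{lemma}

\begin{proof}
By the symmetry $\mathsf T$, which in the odd case replaces $\theta$ by $\alpha-\theta$, it suffices to treat $\Gamma$, oriented from $i$ to $1$. Suppose that $\ell=z-cp$, with $c>0$, is positive at an interior point $\zeta_1$ of $\Gamma$ and negative at a later one $\zeta_2$. Let $U_1,U_2$ be the components of $\{\ell\neq0\}\subset\Omega$ containing these points. A path from $\zeta_1$ to $I$ meets every path from $\zeta_2$ to $J$. Hence $U_1$ misses $I$ or $U_2$ misses $J$.

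In the first case let $f=\ell\,1_{U_1}$. It vanishes on $I$, and also on $J$ because $\ell\leq0$ there. In the second case let $f=\ell\,1_{U_2}$. It vanishes on $J$, and $f\,\partial_\eta\ell\leq0$ on $I$. In both cases $fe_z\in\cV_a$, and integration by parts gives $S(fe_z)=\int_If\,\partial_\eta\ell\leq0$. By \eqref{eq:picone}, $f$ is a multiple of $z$. This is absurd, since $f$ is nonzero and vanishes on an open set.

So $z/p$ is nondecreasing. If it were equal to $c$ on an arc, then $z-cp$ would have zero Cauchy data there and would vanish identically. This fails on $J$.
\end{proof}

Let $p^*,z^*$ be harmonic conjugates of $p,z$ on $\hO$. Their counterclockwise derivatives along $\partial\hO$ are $\partial_\eta p$ and $\partial_\eta z$. We normalize $z^*$ to vanish on the diameter. Then $z^*$ is positive elsewhere and has its maximum at $i$:
\begin{equation}\label{eq:flux}
0<z^*\leq\int_{\varphi(\Gamma)}z\qquad\text{on }\hO\setminus[-1,1].
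\end{equation}
By Schwarz reflection $z+iz^*$ is holomorphic in $\zeta$ across $(-1,1)$, vertices included. Hopf's lemma for $z^*$ gives
\begin{equation}\label{eq:zmono}
\partial z/\partial(\re\zeta)>0\quad\text{on }(-1,1).
\end{equation}

\begin{lemma}[Graphicality]\label{lem:graph}
The map $(p,z)$ is injective on $\hO$ and has nonzero Jacobian in the interior.
\end{lemma}

\begin{proof}
Along the diameter $(p^*,z^*)$ traces a segment injectively. Along $\hG$ it has velocity $\rho\,(p,z)$, so by Lemma \ref{lem:slope} it traces the graph of a strictly concave function over that segment. Thus it maps $\partial\hO$ homeomorphically onto the boundary of a convex domain $K$. By the Rad\'o--Kneser--Choquet theorem \cite[Section 3.1]{Duren}, a harmonic map with this property is a homeomorphism onto $\overline K$ with nonzero Jacobian in the interior.

We now use Krust's argument. Write $p+iz=f+\bar h$ with $f,h$ holomorphic, so that $p^*+iz^*=-i(f-\bar h)$ up to a constant. Both maps have Jacobian $\abs{f'}^2-\abs{h'}^2$. Take two distinct points of $\hO$, not both on the diameter. The open segment between their images in $\overline K$ lies in the interior of $K$. Let $c$ be its preimage, parametrized so that $v=((f-\bar h)\circ c)'$ is constant. Then
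\[
\frac{d}{dt}\re\bigl(\bar v\,(f+\bar h)\circ c\bigr)=(\abs{f'}^2-\abs{h'}^2)\abs{c'}^2
\]
has a strict sign, so $(p,z)$ separates the two points. Points of the diameter are separated by \eqref{eq:zmono}.
\end{proof}

\begin{proposition}[Embeddedness]\label{pro:embedded}
The map $\varphi\colon M_a\to\B^3$ is a proper free boundary minimal embedding. Its image meets the vertical axis in exactly $N$ points and has area $2mE_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:graph}, \eqref{eq:bc} and \eqref{eq:zmono}, branch points can occur only at vertices. At a vertex $v$ use the coordinate $\tau=(\zeta-v)^{1/m}$. The leading term of $\varphi-\varphi(v)$ is $\re(b\tau^d)$, with $0\neq b\in\C^3$ and $b\cdot b=0$. By \eqref{eq:zmono}, $z-z(v)$ vanishes to order exactly $m$, so $d\leq m$.

If $d=m$, the leading term is invariant under $\tau\mapsto\exp(2\pi i/m)\tau$. Equivariance then makes $b$ vertical, contrary to $b\cdot b=0$. So $d<m$, and the leading term is a horizontal map $c\tau^d$ or $c\bar\tau^d$. It sends a sector of angle $\alpha$ into $W$, whence $d=1$. Thus $\varphi$ is an immersion, with horizontal tangent plane at the vertices.

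Suppose $\mathsf g\varphi(\zeta)=\varphi(\zeta')$ with $\mathsf g\in\pyr_m$ and $\zeta,\zeta'\in\hO$. Since $\varphi(\hO)\subset W$ we get $\varphi(\zeta)=\varphi(\zeta')$, and so $\zeta=\zeta'$ by Lemma \ref{lem:graph}. By Lemma \ref{lem:conf}\,\ref{conf:wedge}, $\varphi(\zeta)\in\R^3$ and $\zeta\in M_a$ have the same stabilizer in $\pyr_m$. Hence $\varphi$ is injective on $M_a$. The other claims follow from conformality and Lemmas \ref{lem:min} and \ref{lem:conf}.
\end{proof}

We identify $M_a$ with $\Sigma$, and write $\nu$ for a unit normal and $A$ for the second fundamental form. Since $\chi(\Sigma)\leq0$, the surface is not flat.

\begin{lemma}[Shape of the sides]\label{lem:sides}
On each outer side, $\abs w$ is monotone. On each inner side it is a strictly concave function of $z$; we call its maximum point the \emph{waist} of the side. At a waist $\nu=\pm w/\abs w$, with opposite signs at consecutive waists.
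\end{lemma}

\begin{proof}
By Lemma \ref{lem:graph} we can orient $\nu$ so that $\nu\cdot e_{\theta+\pi/2}>0$ inside $\hO$ for all $0<\theta<\alpha$. Then $\nu\cdot n_0$ and $-\nu\cdot n_1$ are nonnegative solutions of the Jacobi equation. They are nonzero because $\Sigma$ is not flat, and they vanish on the sides labelled $P_0$ and $P_1$ respectively. Hopf's lemma gives $A(\eta,\eta)\neq0$ on each side. By minimality the sides are plane curves with nowhere vanishing curvature.

By \eqref{eq:zmono} each side is therefore a graph $\abs w=r(z)$ with $r''\neq0$. On an inner side $r$ is positive and vanishes at the ends, so $r''<0$. The upper outer side leaves the axis horizontally and ends with tangent $\varphi(1)$. So $r'>0$ near both of its ends, and hence throughout. The lower outer side is its image under $\mathsf T$. At a waist in $P_i$ we have $\nu=\pm e_{i\alpha}$. The inequality $\nu\cdot e_{\alpha/2+\pi/2}\geq0$ selects $-e_0$ for $i=0$ and $e_\alpha$ for $i=1$.
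\end{proof}

\begin{proposition}[Maximal symmetry group]\label{pro:symmetry}
If $(N,m)\neq(2,2)$, the group $H\subset\mathrm O(3)$ of all symmetries of $\Sigma$ equals $\G$.
\end{proposition}

\begin{proof}
We first show that $H$ preserves the vertical axis. For odd $N$ this holds because $\Sigma$ has a horizontal tangent plane at the origin. For even $N$, the centroids of the boundary components form the $\pyr_m$-orbit of a positive multiple of $e_0$. If $m\geq3$ they span the horizontal plane. If $m=2$ they show that $H$ preserves $P_1$. In that case $\Sigma\cap P_1$ consists of $n\geq2$ closed curves, whose centroids are distinct points of the vertical axis.

It follows that the rotations about this axis form a subgroup of $H$ of index at most $4$. Near a vertex, $\Sigma$ is the graph of a function whose first nonconstant Taylor term is a harmonic polynomial of degree $m$. So this subgroup has at most $m$ elements, and $\abs H\leq4m$.
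\end{proof}

\section{Area bounds and limits}\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{main:area}]
We have $\abs\Sigma=2mE_n$ and $E_n<E_{n+1}\leq\pi/2$. It remains to show that $\abs\Sigma<N\pi$. Let $B(\zeta)=\prod_v(\zeta-v)/(1-v\zeta)$, the product being over the vertices, and let
\[
\psi=\abs B^{1/m}e_{\abs{\arg B}/m},\qquad \arg B\in[-\pi,\pi].
\]
The function $B$ is real with alternating signs on the sides, and in the odd case it is imaginary on $J$. Hence $\psi\in\cA_a$. As $B$ has degree $N$, we find $\cD(\psi)=N\pi/(2m)$. The map $\psi$ is horizontal and almost everywhere conformal, so by Lemma \ref{lem:conf} it is not a minimizer.
\end{proof}

\paragraph{Many ribbons.}
Recall that $\partial\Sigma$ has length $2\abs\Sigma$. Thus $\varphi(\Gamma)$ has length less than $N\pi/(2m)$, and it starts at height zero. By the maximum principle and \eqref{eq:flux},
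\begin{equation}\label{eq:height}
\abs z\leq\frac{N\pi}{2m}\ \text{ on }\Sigma,\qquad 0\leq z^*\leq\Bigl(\frac{N\pi}{2m}\Bigr)^2\ \text{ on }\hO.
\end{equation}

\begin{lemma}\label{lem:waists}
For fixed $N$ and $m\to\infty$ we have $\abs{\Sigma_{N,m}}\to N\pi$, and $\abs w\to1$ at each waist.
\end{lemma}

\begin{proof}
Fix a configuration $a'$ of $n$ points independent of $m$, and let $(w',z')\in\cM_{a'}$. Its energy is $O(1/m)$, so $z'\to0$ and $\abs{w'}\to1$ in $H^1(\hO)$. Fix disjoint half-discs centred at the vertices. Each corresponds to a disc in $M_{a'}$, on whose boundary $w'$ has mean zero by equivariance. By Fourier expansion, the integral of $\abs{\nabla w'}^2$ over this disc is at least $2\pi$ times the boundary mean of $\abs{w'}^2$. That mean tends to $1$. Hence $\abs\Sigma\geq2mE(a')\geq N\pi-o(1)$.

Now take $p=e_{\alpha/2}\cdot\varphi$, and let $\lambda$ be the total length in $\Sigma$ of the $N+1$ sides. Since $p$ is harmonic,
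\[
\lambda\sin(\alpha/2)=\int_{\varphi(\hG)}p=(1-o(1))\abs\Sigma/m,
\]
so $\lambda\to2N$. Let $R_1,\dots,R_{N-1}<1$ be the values of $\abs w$ at the waists. Lemma \ref{lem:sides}, \eqref{eq:zmono} and \eqref{eq:height} give $\lambda\leq2+2\sum_jR_j+O(1/m)$. Therefore each $R_j\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{main:m}]
Fix $r<1$, let $B_r$ be the open ball of radius $r$ about the origin, and take $m$ so large that all $R_j>r$. Since $\abs w^2$ is subharmonic, each waist is joined to $\partial\Sigma$ by a path in $\{\abs w>r\}$. The projections of these paths to $\hO=\Sigma/\pyr_m$ separate the vertices from each other. So the $N$ vertices lie in different components of $\Sigma\cap B_r$.

By the monotonicity formula and \eqref{eq:height}, each of these components has area at least $\pi r^2-o(1)$, while $\abs{\Sigma\cap B_r}\leq r^2\abs\Sigma<N\pi r^2$. Hence each has area $\pi r^2+o(1)$. Any other components have total area $o(1)$, so by monotonicity they leave every compact subset of $B_r$. By \eqref{eq:height} and the constancy theorem, each of the $N$ components converges to the horizontal disc with multiplicity one. By Allard's theorem the convergence is locally smooth. Since $\abs\Sigma<N\pi$, no area is left to concentrate on the sphere.
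\end{proof}

\paragraph{Many layers.}
Here $m$ is fixed.

\begin{proof}[Proof of Theorem \ref{thm:main}\,\ref{main:N}]
Fix the parity. Take minimizers for $k$ equally spaced points, and let $\psi$ be a weak limit as $k\to\infty$. The traces converge in $L^2$, while the indicator function of the intervals with a given label converges weakly to $1/2$. Hence $n_0\cdot\psi=n_1\cdot\psi=0$ on $I$, and each component of $\psi$ vanishes on $I$ or on $J$. Any such function $f$ satisfies $\int_\Omega\abs{\nabla f}^2\geq\int_\Gamma f^2$, by reflection to the disc and Fourier expansion. So $\cD(\psi)\geq\pi/2$. It follows that $E_k\to\pi/2$, that is, $\abs{\Sigma_{N,m}}\to m\pi$.

For the map $\varphi$ defining $\Sigma_{N,m}$ we have $\int_\Gamma\rho=\cD(\varphi)=E_n$. So the map \eqref{eq:iota} satisfies $S(\iota)=\pi/2-E_n\to0$. By \eqref{eq:picone}, $\nabla\log(\varphi_c/\iota_c)\to0$ locally in $L^2$ inside $\Omega$. The $\varphi_c$ are bounded positive harmonic functions, so any weak limit of $\varphi_c$ is a nonnegative multiple of $\iota_c$. Since $\abs\varphi=1$ on $\Gamma$, every weak limit of the maps $\varphi$ has the form
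\[
(\im\zeta)\,e_\theta+(\re\zeta)\,e_z,\qquad0\leq\theta\leq\alpha.
\]
This map has energy $\pi/2$. So the convergence is strong in $H^1$, and the images converge as varifolds. The limit of $\Sigma_{N,m}$ is then the sum of the $2m$ images under $\pyr_m$ of the vertical half-disc in direction $e_\theta$. In the odd case the condition on $J$ forces $\theta=\alpha/2$, and these half-discs form $m$ discs at equal angles.
\end{proof}

\section{Equivariant index and nullity}\label{sec:index}

\paragraph{General setup.}
In this section integrals are taken over $\Sigma$ and $\partial\Sigma$, with the induced metric $g$. A function $u$ is \emph{equivariant} if the vector field $u\nu$ is $\G$-equivariant. As in \cite{CSW}, $\ind_\G$ and $\nul_\G$ are the index and nullity of
\[
Q(u)=\int_\Sigma\bigl(\abs{\nabla u}^2-\abs A^2u^2\bigr)-\int_{\partial\Sigma}u^2
\]
on equivariant $H^1$ functions. Their sum is the largest dimension of a subspace on which $Q\leq0$.

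On $\cV=\cV_a$ we now write $S(V)=\int_\Sigma\abs{\nabla V}^2-\int_{\partial\Sigma}\abs V^2$, which is $4m$ times the form in \eqref{eq:picone}. We call $V\in\cV$ \emph{admissible} if $V\cdot\varphi=0$ on $\partial\Sigma$. Let $h_V$ be the trace-free part of $dV\otimes d\varphi+d\varphi\otimes dV$. We use two known facts, stated in this form in \cite[(3.5) and (3.6)]{KST}; see \cite[Section 3]{KS} and \cite{EM,Lima}. First, for admissible $V$,
\begin{equation}\label{eq:EM}
Q(V\cdot\nu)=S(V)-\tfrac12\nm{h_V}^2,
\end{equation}
where $\nm\cdot$ is the $L^2$ norm. Second, every smooth trace-free symmetric $2$-tensor splits $L^2$-orthogonally as $h_Y+\kappa$. Here $Y$ is a smooth vector field on $\Sigma$ tangent to $\partial\Sigma$, and $\kappa$ is the real part of a holomorphic quadratic differential which is real along $\partial\Sigma$. By averaging, $Y$ and $\kappa$ can be taken $\G$-invariant if the tensor is.

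Let $\cT$ be the space of $\G$-invariant tensors $\kappa$ of this kind. The polygon $\Omega$ has the $n+3$ corners $0,a_1,\dots,a_n,1,i$, and its double is a Riemann sphere. The elements of $\cT$ correspond to the quadratic differentials on this sphere which are real along $\partial\Omega$ and holomorphic except for at most simple poles at the corners. Hence
\[
\dim\cT=n.
\]
For equivariant $u$, let $\kappa_u$ be the orthogonal projection of $h_{u\nu}$ to $\cT$. It is also the projection of $h_V$ for every admissible $V$ with $V\cdot\nu=u$. If $u$ is smooth, there is such a field $V_u$ with $h_{V_u}=\kappa_u$, and \eqref{eq:EM} reads
\begin{equation}\label{eq:P}
P(u)\vcentcolon=Q(u)+\tfrac12\nm{\kappa_u}^2=S(V_u).
\end{equation}

Split $\R^3$ into its $d$ irreducible $\G$-invariant subspaces. These are the three coordinate axes if $m=2$ and $N$ is even, and otherwise the horizontal plane and the vertical axis. Accordingly $\cV=\bigoplus_b\cV^b$ and $\varphi=\sum_b\varphi^b$.

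\begin{lemma}\label{lem:kernel}
The form $S$ is nonnegative on $\cV$, and its kernel $\cK$ is spanned by $\varphi^1,\dots,\varphi^d$. If $\sum_bc_b\,g_{\varphi^b}$ has vanishing trace-free part, then the constants $c_b$ are all equal.
\end{lemma}

\begin{proof}
By \eqref{eq:picone}, $S\geq0$ and any element of $\cK$ equals $(c_1x,c_2y,c_3z)$ on $\Omega$. Being harmonic, it has this form on all of $\Sigma$. By equivariance the diagonal matrix with entries $c_1,c_2,c_3$ commutes with $\G$, so it is scalar on each irreducible subspace. Conversely each $\varphi^b$ lies in $\cK$.

For the last claim, suppose $c_1x_\zeta^2+c_2y_\zeta^2+c_3z_\zeta^2=0$ with coefficients not all equal. Together with $x_\zeta^2+y_\zeta^2+z_\zeta^2=0$ this makes the Gauss map constant, which is false.
\end{proof}

\paragraph{The sum of index and nullity.}
The upper bound is now immediate.

\begin{proposition}\label{pro:upper}
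$\ind_\G(\Sigma)+\nul_\G(\Sigma)\leq n$.
\end{proposition}

\begin{proof}
We show that $u\mapsto\kappa_u$ is injective on the span of the equivariant eigenfunctions with nonpositive eigenvalue. If $\kappa_u=0$ for such a $u$, then $S(V_u)\leq0$ and $h_{V_u}=0$. By Lemma \ref{lem:kernel}, $V_u$ is a multiple of $\varphi$. As $V_u$ is admissible, it vanishes.
\end{proof}

\begin{remark}\label{rem:glued}
This proof also applies to the glued surfaces of \cite{CSW}. They have the same fundamental polygon. As noted in \cite{CSW} on the basis of \cite{KM}, their first Steklov eigenspace is spanned by the coordinate functions. This gives Lemma \ref{lem:kernel}, since equivariant maps have mean zero on the boundary. With the lower bound of \cite{CSW}, those surfaces too have $\ind_\G=\floor{N/2}$ and $\nul_\G=0$.
\end{remark}

For the reverse inequality we use that $a$ is a maximizer. For $\kappa\in\cT$ and $V\in\cV$ set
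\[
H_\kappa(V)=S(V)-\int_\Sigma\sk{\kappa,h_V}+\tfrac12\nm\kappa^2 .
\]

\begin{lemma}[Second order condition]\label{lem:second}
For every $\kappa\in\cT$, the infimum of $H_\kappa$ over admissible fields is at most zero.
\end{lemma}

\begin{proof}
Suppose that the infimum is positive. We construct a configuration of $n$ points with $E>E_n$.

\emph{Step 1: a multiplier.} Let $\cK_0$ be the space of admissible elements of $\cK$. Since the infimum is finite, $H_\kappa$ is invariant under translations by $\cK_0$. The nonnegative form $S(V)+\int_{\partial\Sigma}(V\cdot\varphi)^2$ has kernel $\cK_0$ and is a compact perturbation of the squared $H^1$ norm. So it is coercive on a complement of $\cK_0$.

For $\Lambda\geq1$, the functional $H_\kappa(V)+\Lambda\int_{\partial\Sigma}(V\cdot\varphi)^2$ on $\cV$ therefore has a minimizer $V_\Lambda$ in this complement, bounded independently of $\Lambda$. Weak limits as $\Lambda\to\infty$ are admissible. By lower semicontinuity the minimum is positive for some $\Lambda$. Put $\sigma=-2\Lambda V_\Lambda\cdot\varphi\in L^2(\partial\Sigma)$. Then $V_\Lambda$ is a critical point of the convex functional below, so
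\begin{equation}\label{eq:mu}
\mu\vcentcolon=\min_{V\in\cV}\Bigl(H_\kappa(V)-\int_{\partial\Sigma}\sigma\,V\cdot\varphi\Bigr)=H_\kappa(V_\Lambda)+2\Lambda\int_{\partial\Sigma}(V_\Lambda\cdot\varphi)^2>0 .
\end{equation}

\emph{Step 2: a path of metrics.} Let $\kappa'$ be a smooth $\G$-invariant trace-free symmetric tensor, to be chosen. The metrics $g_t=g(\exp(t\kappa+t^2\kappa')\,\cdot,\cdot)$ are $\G$-invariant and have the same area form as $g$. On $\cV$ consider the quadratic forms
\[
S_t(\psi)=\int_\Sigma\abs{d\psi}^2_{g_t}-\int_{\partial\Sigma}\bigl(1+\tfrac t2\sigma\bigr)\abs\psi^2=S(\psi)+tS'(\psi)+t^2S''(\psi)+O(t^3)\nm\psi_{H^1}^2,
\]
where the boundary measure is still that of $g$, and
\[
S'(\psi)=-\int_\Sigma\sk{\kappa,g_\psi}-\frac12\int_{\partial\Sigma}\sigma\abs\psi^2,\qquad
S''(\psi)=\int_\Sigma\sk{\tfrac12\kappa^2-\kappa',g_\psi}.
\]
The spaces $\cV^b$ are mutually orthogonal for all these forms. The functional in \eqref{eq:mu} equals $S(V)+2S'(\varphi,V)+S''(\varphi)$, whatever $\kappa'$ is. It is bounded below on $\R\varphi^b$, so $S'(\varphi^b)=0$. Thus $S'$ vanishes on $\cK$, and in particular $\int_{\partial\Sigma}\sigma=0$. The numbers
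\[
\mu_b=\min_{V\in\cV^b}\bigl(S(V)+2S'(\varphi^b,V)+S''(\varphi^b)\bigr)
\]
add up to $\mu$. The tensor $\kappa'$ contributes $-\int_\Sigma\sk{\kappa',g_{\varphi^b}}$ to $\mu_b$. By the last claim of Lemma \ref{lem:kernel}, these contributions can be any $d$ numbers with sum zero. We choose $\kappa'$ so that $\mu_b=\mu/d>0$ for all $b$.

\emph{Step 3: conclusion.} Write $\psi=K+tV$ with $K\in\cK$ and $V\in\cK^\perp$. Then
\[
S_t(\psi)=t^2\bigl(S(V)+2S'(K,V)+S''(K)\bigr)+O(t^3)\bigl(\nm K_{H^1}^2+\nm V_{H^1}^2\bigr).
\]
The first bracket is coercive in $(K,V)$, because $S$ is coercive on $\cK^\perp$ and all $\mu_b$ are positive. So $S_t$ is positive definite for small $t>0$. Hence every $\psi\in\cV$ with $\abs\psi=1$ on $\partial\Sigma$ satisfies
\[
\int_\Sigma\abs{d\psi}_{g_t}^2>\int_{\partial\Sigma}\bigl(1+\tfrac t2\sigma\bigr)=2\abs\Sigma=4mE_n .
\]
By uniformization, $(\Omega,g_t)$ is conformally equivalent to the standard quarter disc by a map fixing $0,1,i$. The other corners go to a configuration $a^t$ of $n$ points. Taking for $\psi$ a minimizer for $a^t$ gives $E(a^t)>E_n$, a contradiction.
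\end{proof}

\begin{proposition}\label{pro:lower}
$\ind_\G(\Sigma)+\nul_\G(\Sigma)\geq n$.
\end{proposition}

\begin{proof}
For admissible $V$ and $u=V\cdot\nu$, identity \eqref{eq:EM} gives
\[
H_\kappa(V)=Q(u)+\tfrac12\nm{h_V-\kappa}^2\geq Q(u)+\tfrac12\nm{\kappa_u-\kappa}^2=P(u)-\int_\Sigma\sk{\kappa,\kappa_u}+\tfrac12\nm\kappa^2=\vcentcolon P_\kappa(u).
\]
So $\inf P_\kappa\leq0$ by Lemma \ref{lem:second}, and $Q\leq P_\kappa$. By \eqref{eq:P} the form $P$ is nonnegative. It has a finite-dimensional kernel $U$ and is coercive on $U^\perp$.

Let $\cT_0\subset\cT$ be the orthogonal complement of $\{\kappa_u:u\in U\}$, so that $\dim\cT_0\geq n-\dim U$. For $\kappa\in\cT_0$ the minimizers of $P_\kappa$ form an affine space $u^\kappa+U$, where $u^\kappa\in U^\perp$ depends linearly on $\kappa$. On all these minimizers $Q\leq P_\kappa\leq0$. If $u^\kappa=0$ then $\frac12\nm\kappa^2=P_\kappa(0)\leq0$, so $\kappa\mapsto u^\kappa$ is injective. Thus $Q\leq0$ on a space of dimension $\dim\cT_0+\dim U\geq n$.
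\end{proof}

\paragraph{Lower bounds for the index.}
The next two propositions complete the proof of Theorem \ref{thm:main}\,\ref{main:index}, since $\floor{N/4}+1=\floor{N/2}$ for $2\leq N\leq5$.

\begin{proposition}
$\ind_\G(\Sigma)\geq\floor{N/4}+1$.
\end{proposition}

\begin{proof}
The function $u=\varphi\cdot\nu$ is equivariant, solves the Jacobi equation and vanishes on $\partial\Sigma$. By Lemma \ref{lem:sides} it has alternating signs at the $n$ waists lying in $I$. Record in order the nodal domains of $u|_\Omega$ containing these waists. In the resulting word, neighbouring letters differ, and by planarity there is no subsequence $XYXY$ with $X\neq Y$. By induction, such a word in $b$ letters has length at most $2b-1$. So there are $b\geq\floor{n/2}+1=\floor{N/4}+1$ such domains.

The restrictions of $u$ to the $\G$-orbits of these domains span a $b$-dimensional space on which $Q$ vanishes. This space meets the kernel of $Q$ trivially, because a kernel element vanishing on $\partial\Sigma$ has zero Cauchy data. So $Q$ vanishes on a space of dimension $b+\nul_\G(\Sigma)$, and $\ind_\G(\Sigma)\geq b$.
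\end{proof}

\begin{proposition}
If $m$ is large in terms of $N$, then $\ind_\G(\Sigma_{N,m})\geq n$.
\end{proposition}

\begin{proof}
Consider the $(N-1)m$ images of the waists under $\pyr_m$. By Lemma \ref{lem:waists} we may assume $\abs w\geq1/2$ at all of them. We claim that their mutual intrinsic distances are at least $1/m$. Within one orbit this holds even for the Euclidean distance. For different orbits take $p=e_{\alpha/2}\cdot\varphi$. The $\pyr_m$-invariant extension of $p^*$ is $1$-Lipschitz on $\Sigma$. Along the diameter it decreases at the rate $\sin(\alpha/2)\geq1/m$ per unit length, and the arc between consecutive waists has length at least $1$. This proves the claim. So the open intrinsic balls of radius $1/(2m)$ about these points are disjoint.

We show that each ball is unstable for large $m$. We use the curvature estimate for stable surfaces (\cite{Schoen}, and \cite{GLZ} at the free boundary) in its local form: if $Q\geq0$ on the functions supported in an intrinsic ball of radius $r\leq1$, then $\abs A\leq C/r$ on the concentric ball of radius $r/2$, with $C$ universal. (Otherwise a blow-up, followed if necessary by reflection through the limit plane, would give a complete nonflat two-sided stable minimal surface in $\R^3$.)

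Suppose the ball about a waist $q\in P_i$ is stable, and let $\delta>0$ be a small universal constant. On the intrinsic ball of radius $\delta/m$ about $q$ we have $\abs{\nu-\nu(q)}\leq C\delta$. Since $\abs{\varphi\cdot\nu}\geq1/2$ at $q$, while $\varphi\cdot\nu=0$ on $\partial\Sigma$, this smaller ball does not meet $\partial\Sigma$. Since $\nu(q)$ is horizontal, $\abs{\nabla z}\geq1/2$ on it. The level curve of $z$ leaving $q$ in direction $n_i$ keeps a direction close to $n_i$, so it stays in $W$ for a length $\delta/m$. Along it $z^*$ grows at the rate $\abs{\nabla z}$. Hence $\sup z^*\geq\delta/(2m)$, which contradicts \eqref{eq:height} for large $m$.

The first eigenfunction of $Q$ on each ball, with Dirichlet condition on its relative boundary, thus has $Q<0$. It is positive, hence invariant under the stabilizer of $q$ in $\G$. That stabilizer fixes $\nu(q)=\pm w/\abs w$, so it preserves $\nu$. The eigenfunction therefore extends to an equivariant function supported in the $\G$-orbit of the ball. The waists form $n$ orbits under $\G$, and we obtain $n$ such functions with disjoint supports.
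\end{proof}

\end{document}
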